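\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\s}{\mathsf{s}}
\renewcommand{\t}{\mathsf{t}}
\newcommand{\ra}[1]{\overrightarrow{#1}}

\begin{document}
\title{Lie's third theorem for Nijenhuis structures}
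\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lie algebroid of every Nijenhuis operator is integrable and, more generally, that deformation by a Nijenhuis operator preserves the integrability of Lie algebroids. In particular, every Poisson structure compatible with a symplectic one has a symplectic groupoid. We then prove the analogous result for double groupoids: if the Lie bialgebroid underlying a Lie-Nijenhuis bialgebroid integrates to a symplectic double groupoid, then every member of its hierarchy integrates to a symplectic-Nijenhuis double groupoid. For a Poisson-Nijenhuis manifold $(M,\pi,r)$, this happens exactly when $\pi$ is integrable.
\end{abstract}

\maketitle

\section{Introduction}

Poisson-Nijenhuis (PN) geometry, which grew out of the study of bi-Hamiltonian systems \cite{MaMo, KM}, is a rich source of Lie algebroids. A Nijenhuis operator $r$ on a manifold $M$ defines a Lie algebroid $TM_r$ with anchor $r$. A PN structure $(\pi,r)$ defines a hierarchy of Poisson structures $r^k\pi$, and also a Lie bialgebroid $(TM_r,T^*M_\pi)$ \cite{Kos}. The global counterparts of these objects have been identified. PN manifolds correspond to symplectic-Nijenhuis groupoids \cite{StX}, Drummond's Lie-Nijenhuis bialgebroids correspond to PN groupoids \cite{Dru} (see also \cite{Das}), and the groupoids with Lie algebroid $TM_r$ are characterized in \cite{PSV}. However, Lie algebroids need not be integrable \cite{CF}, and all these results take the existence of the groupoid as a hypothesis. So does the construction of multiplicative integrable models in \cite{Bo}. In this paper we show that a Nijenhuis operator never creates an obstruction to integrability, either for groupoids or for double groupoids.

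Given a Lie algebroid $(A,[\cdot,\cdot],\rho)$ and a bundle map $l:A\to A$, put
$$
[a,b]_l=[l(a),b]+[a,l(b)]-l([a,b]).
$$
One calls $l$ a \textit{Nijenhuis operator} if its torsion $N_l(a,b)=[l(a),l(b)]-l([a,b]_l)$ vanishes. In this case $A_l=(A,[\cdot,\cdot]_l,\rho\circ l)$ is a Lie algebroid.

\begin{thm}\label{thm:A}
Let $l$ be a Nijenhuis operator on a Lie algebroid $A$. If $A$ is integrable, then so is $A_l$. In particular, $TM_r$ is integrable for every Nijenhuis operator $r$ on a manifold $M$.
\end{thm}

Nothing is assumed about the rank or the Jordan type of $l$. It follows that \textit{every Poisson structure compatible with a symplectic one is integrable} (Corollary \ref{cor:PN}).

The complete global counterpart of a Lie bialgebroid is a symplectic double groupoid \cite{LW, Ma2}. Its existence is more delicate, because an integration of one of the two structures has to carry the other. It is known for Lie bialgebras \cite{LW}, under suitable lifting conditions \cite{Ste}, and for Manin triples in a class of transitive Courant algebroids \cite{Al}. The double of $(TM_r,T^*M_\pi)$ has anchor $r+\pi^\sharp$, which in general does not even have constant rank. Recall that a Lie-Nijenhuis bialgebroid $(A,A^*,\D)$, with $\D=(D,l,r)$, generates a hierarchy $(A_{p(l)},A^*_{q(l^*)},\D)$ indexed by two real polynomials. Our second result integrates the whole hierarchy (see \S\ref{sec:LN} for the definitions and the proof).

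\begin{thm}\label{thm:B}
Let $(A,A^*,\D)$ be a Lie-Nijenhuis bialgebroid such that $(A,A^*)$ integrates to a symplectic double groupoid. Then, for all polynomials $p$ and $q$, the Lie-Nijenhuis bialgebroid $(A_{p(l)},A^*_{q(l^*)},\D)$ integrates to a symplectic-Nijenhuis double groupoid.
\end{thm}

For PN manifolds this solves the integration problem completely. We write $\pi_q$ for the Poisson structure with $\pi_q^\sharp=q(r)\circ\pi^\sharp$.

\begin{thm}\label{thm:C}
For a PN manifold $(M,\pi,r)$, the following are equivalent:
\begin{itemize}
\item[(i)] $\pi$ is integrable;
\item[(ii)] $\pi_q$ is integrable for every polynomial $q$;
\item[(iii)] $(TM_r,T^*M_\pi)$ integrates to a symplectic double groupoid;
\item[(iv)] $(TM_{p(r)},T^*M_{\pi_q})$, with its Lie-Nijenhuis structure, integrates to a symplectic-Nijenhuis double groupoid for all polynomials $p$ and $q$.
\end{itemize}
They all hold if $\pi$ is nondegenerate.
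\end{thm}

The guiding idea is to integrate the pencil $A_{l+\lambda}$, $\lambda\in\R$, all at once. The pencil is a single Lie algebroid over $M\times\R$, and $l+\lambda$ is a morphism from it to $A\times\R$. However singular $l$ may be, this morphism is invertible on a dense open set, because a matrix has finitely many eigenvalues. This brings holonomy constructions into play, and $A_l$ is recovered by restricting to $\lambda=0$. For Theorem \ref{thm:B} one needs a second multiplication on the holonomy groupoid. At first it is only defined near the units, and the main work is to find a groupoid on which it is globally defined.

The paper is organized as follows. Section 2 integrates generically invertible morphisms of Lie algebroids, together with 2-forms, by a groupoid with a universal property. Section 3 proves Theorem \ref{thm:A} and gives examples which show that it is sharp. Section 4 uses the universal property to construct double groupoids. Theorems \ref{thm:B} and \ref{thm:C} are proved in Section 5.

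\begin{rem}
\noindent
\begin{itemize}
\item[(1)] Debord \cite{Deb} proved that Lie algebroids with generically injective anchor are integrable (see also \cite{CF}), and this was extended to projective singular subalgebroids in \cite{Za, AZ}. Once the pencil is viewed as above, Theorem \ref{thm:A} can be deduced from those results. This consequence does not seem to have been noticed. Section 2 is a variant of their construction, based on the bisubmersions of \cite{AS, Za}. We give full proofs because Section 4 needs differential forms, a non-Hausdorff base and the universal property.
\item[(2)] Our groupoids may be non-Hausdorff, and this cannot be avoided (Example \ref{ex:reeb}). As in \cite{LW}, the double source map of a double groupoid is a submersion but need not be surjective. We make no claim of uniqueness for the double groupoids.
\end{itemize}
\end{rem}

\section{Generically invertible morphisms}

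\subsection{Preliminaries}
Manifolds are second countable but need not be Hausdorff, except for the manifold $M$ of the Introduction. In intermediate steps we also drop second countability, and we then speak of \textit{large} manifolds and Lie groupoids. A Lie groupoid over a Hausdorff base automatically has Hausdorff source fibers, so integrability over $M$ has its usual meaning.

The Lie algebroid of $\G\toto X$ is $\Lie(\G)=\ker T\s|_X$, with anchor $T\t$. We write $\ra{a}$ for the right translates of an element or a section $a$ of $\Lie(\G)$. A \textit{closed IM 2-form} on a Lie algebroid $B\to X$ is a bundle map $\mu:B\to T^*X$ such that
\begin{equation}\label{eq:IM}
\langle\mu(a),\rho(a)\rangle=0,\qquad \mu([a,b])=\mathcal{L}_{\rho(a)}\mu(b)-i_{\rho(b)}d\mu(a).
\end{equation}
A closed multiplicative 2-form $\Omega$ \textit{integrates} $\mu$ if $i_{\ra b}\Omega=\t^*\mu(b)$ for all $b$ \cite{BCWZ}. Recall that a multiplicative form pulls back to zero on the units and changes sign under inversion.

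We shall use local Lie theory \cite{CF, CMS1, CMS2}: every Lie algebroid is integrated by a local Lie groupoid, every Lie algebroid morphism by a unique germ of a morphism of local Lie groupoids, and every closed IM 2-form by a unique germ of a closed multiplicative form. These facts will only be applied near one unit at a time, inside Hausdorff neighborhoods.

A Lie algebroid morphism over $\id_X$ is \textit{generically invertible} if it is an isomorphism over a dense open subset of $X$. In this section we fix:
\begin{itemize}
\item a Lie groupoid $\G\toto X$;
\item a Lie algebroid morphism $\phi:B\to\Lie(\G)$ over $\id_X$, invertible over a dense open set $U\subset X$;
\item an $m$-tuple $\mu$ of closed IM 2-forms on $B$, where $m\geq0$.
\end{itemize}
Accordingly, 2-forms take values in $\R^m$. Near any point of $X$ there is a local Lie groupoid $L$ integrating $B$, with a morphism $\Phi_L:L\to\G$ integrating $\phi$ and a form $\Omega_L$ integrating $\mu$.

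\subsection{Bisubmersions}
Consider pairs $(f,\Omega)$, where $f:W\to\G$ is a smooth map on a large manifold and $\Omega$ is a closed 2-form on $W$. Suppose that $\s_f=\s\circ f$ and $\t_f=\t\circ f$ are submersions. A local vector field $v$ on $W$ is \textit{admissible} if there is a smooth local section $\theta(v)$ of $\t_f^*B$ such that
\begin{equation}\label{eq:adm}
Tf(v)=\ra{\phi(\theta(v))},\qquad i_v\Omega=\t_f^*\mu(\theta(v)).
\end{equation}
Since $\t_f^{-1}(U)$ is dense, $\theta(v)$ is unique. The admissible vector fields are tangent to the fibers of $\s_f$, and they form a module on which $\theta$ is $C^\infty$-linear.

\begin{dfn}
The pair $(f,\Omega)$ is \textit{right-regular} if $\s_f$ and $\t_f$ are submersions, all local sections of $\ker T\s_f$ are admissible, and the bundle map $\theta:\ker T\s_f\to\t_f^*B$ is onto. It is a \textit{bisubmersion} if both $(f,\Omega)$ and $(f^{-1},-\Omega)$ are right-regular, where $f^{-1}(w)=f(w)^{-1}$. A bisubmersion is \textit{minimal} if $\dim W=\dim X+\operatorname{rank}B$. A \textit{morphism} of bisubmersions is a smooth map $u:W\to W'$ such that $u^*(f',\Omega'):=(f'\circ u,u^*\Omega')$ equals $(f,\Omega)$.
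\end{dfn}

For example, $(\Phi_L,\Omega_L)$ is a minimal bisubmersion, with $\theta(\ra b)=b$.

\begin{lem}\label{lem:basic}
\begin{itemize}
\item[(a)] Let $u:W\to W'$ be a submersion. A pair $(f',\Omega')$ is a bisubmersion near $u(w)$ if and only if $u^*(f',\Omega')$ is a bisubmersion near $w$.
\item[(b)] A morphism $u$ satisfies $\theta'\circ Tu=\theta$. If its target is minimal, it is a submersion.
\item[(c)] If $(f_1,\Omega_1)$ and $(f_2,\Omega_2)$ are bisubmersions, then so is $(f_1f_2,\Omega_1+\Omega_2)$ on $W_1\times_XW_2=\{\s_{f_1}=\t_{f_2}\}$.
\end{itemize}
\end{lem}

\begin{proof}
The equations \eqref{eq:adm} are preserved by pull-back along any smooth map. Together with the uniqueness of $\theta$, this gives $\theta'\circ Tu=\theta$ in (b). If $\theta'$ is bijective, then $Tu$ maps $\ker T\s_f$ onto $\ker T\s_{f'}$, so $u$ is a submersion.

The direct implication in (a) is clear. For the converse, pull back along a local section $j$ of $u$ through $w$. This produces $\theta'=\theta\circ Tj$. Then $\theta=\theta'\circ Tu$ by uniqueness, so $\theta'$ is onto.

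For (c), the source and target of $f_1f_2$ are clearly submersions. Let $(v_1,v_2)$ be a local vector field with $T\s_{f_2}(v_2)=0$, and put $b=\theta_2(v_2)$. Since $(f_1^{-1},-\Omega_1)$ is right-regular, we can choose, smoothly, $v_1'\in\ker T\t_{f_1}$ with
$$
T(f_1^{-1})(v_1')=\ra{\phi(b)},\qquad i_{v_1'}\Omega_1=-\s_{f_1}^*\mu(b).
$$
Then $T\s_{f_1}(v_1')=\rho(b)=T\t_{f_2}(v_2)$, so $(v_1',v_2)$ is tangent to $W_1\times_XW_2$. It lies in the kernels of $T(f_1f_2)$ and of $\Omega_1+\Omega_2$, so it is admissible with $\theta=0$. The remainder $(v_1-v_1',0)$ has its first entry in $\ker T\s_{f_1}$. Vector fields of this form are admissible, with $\theta=\theta_1$, which is onto. Hence the product is right-regular. The same argument applies to $f_2^{-1}f_1^{-1}$.
\end{proof}

The analytic input is an elementary form of the period bounding lemma \cite{Yo}, used here as in \cite{Deb}.

\begin{lem}\label{lem:period}
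Each unit $1_x\in L$ has a neighborhood in which every $g$ such that $\s(g)\in U$ and $\Phi_L(g)$ is a unit is itself a unit.
\end{lem}

\begin{proof}
Choose a local frame $b_i$ of $B$ and write $b_c=\sum c_ib_i$. Every $g$ near $1_x$ is the time-one image of $1_y$, $y=\s(g)$, under the flow of $\ra{b_c}$ for a small $c$. The map $\Phi_L$ sends this trajectory to an integral curve $\gamma:[0,1]\to\G$ of $\ra{\phi(b_c)}$ starting at $1_y$. If $g$ is close enough to $1_x$, then $\gamma$ stays in a fixed coordinate ball, on which $\ra{\phi(b_c)}$ has Lipschitz constant at most $1/2$.

Suppose that $\Phi_L(g)$ is a unit. Then $\gamma(1)=\gamma(0)$, so $\dot\gamma$ has mean zero. With $C=\max|\dot\gamma|$ we get
$$
|\dot\gamma(a)|\leq\int_0^1|\dot\gamma(a)-\dot\gamma(a')|\,da'\leq\frac12\int_0^1|\gamma(a)-\gamma(a')|\,da'\leq\frac C2 .
$$
Thus $C=0$ and $\phi(b_c(y))=0$. As $y\in U$, this forces $c=0$.
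\end{proof}

Call a bisubmersion \textit{reduced} if it is minimal and Hausdorff and $f$ is injective on $\t_f^{-1}(U)$.

\begin{lem}\label{lem:reduce}
Every point $w$ of a bisubmersion $W$ has a neighborhood which admits a morphism to a reduced bisubmersion.
\end{lem}

\begin{proof}
The map $(z,z')\mapsto f(z)f(z')^{-1}$ is a morphism from the groupoid $\{\s_f(z)=\s_f(z')\}\toto W$ to $\G$, and its derivative is $\phi\circ\theta$. Hence $\theta:\ker T\s_f\to B$ is a Lie algebroid morphism over $\t_f^{-1}(U)$, and so everywhere by continuity. Near $w$ it integrates to a local morphism $\Theta$ with values in $L$, and $\Phi_L(\Theta(z,z'))=f(z)f(z')^{-1}$ by uniqueness of local integration.

Take a local section $\beta$ of $\s_f$ through $w$ and define
\begin{gather*}
W'=\{(g,x)\in L\times X:\s(g)=\t_f(\beta(x))\},\\
f'(g,x)=\Phi_L(g)f(\beta(x)),\qquad\Omega'=\Omega_L+\beta^*\Omega,\\
u(z)=\big(\Theta(z,\beta(\s_f(z))),\,\s_f(z)\big).
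\end{gather*}
Then $f'\circ u=f$, and $Tu(v)=(\ra{\theta(v)},0)$ for $v\in\ker T\s_f$. So $u$ is a submersion. The form $\Omega-u^*\Omega'$ is closed, its contraction with $\ker T\s_f$ is zero, and its pull-back by $\beta$ is zero. Therefore it vanishes near $w$. By Lemma \ref{lem:basic}(a), $W'$ is a bisubmersion near $u(w)$, and it is minimal.

Shrink $W'$ to a small Hausdorff neighborhood of $u(w)$. Suppose that $f'(g,x)=f'(g',x')$ and $\t(g)\in U$. Then $x=x'$ and $\Phi_L(g'g^{-1})$ is a unit, so $g=g'$ by Lemma \ref{lem:period}.
\end{proof}

\subsection{The universal bisubmersion}

\begin{prop}\label{prop:H}
There is a minimal bisubmersion $(\cH,\Phi,\Omega)$ to which every bisubmersion has exactly one morphism. It is a large Lie groupoid over $X$ with Lie algebroid $B$. Moreover, $\Phi:\cH\to\G$ is a morphism integrating $\phi$, and $\Omega$ is multiplicative and integrates $\mu$.
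\end{prop}

\begin{proof}
Let $\cH$ be the set of isomorphism classes $[W,w]$ of germs of pointed minimal bisubmersions. By Lemmas \ref{lem:reduce} and \ref{lem:basic}(b), every class has a reduced representative. For reduced $W$, the map $w\mapsto[W,w]$ is injective. Indeed, a locally defined morphism $W\to W$ is the identity on the dense set $\t_f^{-1}(U)$, hence on its whole domain since $W$ is Hausdorff. The transition maps between these injections are local isomorphisms of bisubmersions. So $\cH$ is a large manifold, and the pairs $(f,\Omega)$ glue to a minimal bisubmersion $(\Phi,\Omega)$ on it.

Let $Z$ be a bisubmersion and let $u:Z\to W$ and $u':Z\to W'$ be morphisms to reduced ones, defined near $z$. A local section $j$ of $u$ through $z$ is a morphism. Thus $u'\circ j$ is a morphism of minimal bisubmersions, hence a local diffeomorphism, and $[W,u(z)]=[W',u'(z)]$. This proves that morphisms $Z\to\cH$ are unique. They exist locally by Lemma \ref{lem:reduce}, and so they exist globally. In view of Lemma \ref{lem:basic}(a), we obtain the following principle.

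\medskip
\noindent(U) \textit{Two smooth maps into $\cH$ which pull $(\Phi,\Omega)$ back to the same pair coincide, provided that this pair is a bisubmersion. This is the case if one of the maps is a submersion.}
\medskip

Take $\s_\Phi$ and $\t_\Phi$ as source and target. Define the multiplication as the morphism $\cH\times_X\cH\to\cH$ coming from Lemma \ref{lem:basic}(c), and the inversion as the morphism from $(\cH,\Phi^{-1},-\Omega)$ to $\cH$. The morphism $\kappa:L\to\cH$ is a local diffeomorphism, and we define the units of $\cH$ as the images of those of $L$. They do not depend on the choice of $L$, by uniqueness of local integration. Now (U) gives the identities
$$
(h_1h_2)h_3=h_1(h_2h_3),\qquad 1\,h=h=h\,1,\qquad h^{-1}(hk)=k=(kh)h^{-1},
$$
and it shows that $\kappa$ preserves products. So $\cH$ is a large Lie groupoid, isomorphic to $L$ near the units. The assertions about $\Phi$ and $\Omega$ hold by construction.
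\end{proof}

\begin{cor}\label{cor:int}
The Lie algebroid $B$ is integrable.
\end{cor}

\begin{proof}
Take the subgroupoid of $\cH$ generated by a second countable open neighborhood of $X$. Multiplication is an open map, so this subgroupoid is open and second countable.
\end{proof}

Morphisms into $\G$ do not always lift to $\cH$, but they do lift on an open subgroupoid.

\begin{prop}\label{prop:lift}
Let $\E\toto Y$ be a large Lie groupoid with a closed multiplicative form $\Omega_\E$, and let $F:\E\to\G$ be a morphism covering a submersion $\chi:Y\to X$. Suppose that there is a fiberwise surjective Lie algebroid morphism $\psi:\Lie(\E)\to B$ over $\chi$ such that
\begin{equation}\label{eq:lift}
TF(\ra e)=\ra{\phi(\psi(e))},\qquad i_{\ra e}\Omega_\E=\t_F^*\mu(\psi(e)),\qquad e\in\Lie(\E).
\end{equation}
Let $\E^\circ$ be the set of points near which $(F,\Omega_\E)$ is a bisubmersion. Then:
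\begin{itemize}
\item[(a)] $\E^\circ$ is an open subgroupoid containing $Y$. The canonical map $\widehat F:\E^\circ\to\cH$ is a submersion and a groupoid morphism, and $\Lie(\widehat F)=\psi$.
\item[(b)] If all local sections of $\ker T(\chi\circ\s)$ are admissible, then $\E^\circ=\E$.
\end{itemize}
\end{prop}

\begin{proof}
Near a unit, $\psi$ integrates to a local morphism $\Psi$ with values in $L$, which is a submersion. By uniqueness of local integration, $(F,\Omega_\E)=\Psi^*(\Phi_L,\Omega_L)$ there. So $Y\subset\E^\circ$. The inversion of $\E$ pulls $(F,\Omega_\E)$ back to $(F^{-1},-\Omega_\E)$, so it preserves $\E^\circ$. By Lemma \ref{lem:basic}(b), $\widehat F$ is a submersion and $T\widehat F(\ra e)=\ra{\psi(e)}$.

Consider $u(g,g')=\widehat F(g)\widehat F(g')$ on $\E^\circ\times_Y\E^\circ$. The map $\s\circ u$ is a submersion, and the vectors $Tu(\ra e,0)=\ra{\psi(e)}$ span $\ker T\s$. Hence $u$ is a submersion, and $u^*(\Phi,\Omega)$ is a bisubmersion. This pair is also the pull-back of $(F,\Omega_\E)$ by the multiplication of $\E$. So $gg'\in\E^\circ$ by Lemma \ref{lem:basic}(a), and $\widehat F(gg')=\widehat F(g)\widehat F(g')$ by (U). This proves (a).

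In the situation of (b), $\theta$ is onto by \eqref{eq:lift}, so $(F,\Omega_\E)$ is right-regular on all of $\E$. Pulling back by the inversion gives the same for $(F^{-1},-\Omega_\E)$.
\end{proof}

\section{Integration of Nijenhuis operators}

\subsection{Preliminaries}\label{sec:prelim}
We recall some classical facts from \cite{KM}. If $l$ is a Nijenhuis operator on $A$, then $l:A_l\to A$ is a Lie algebroid morphism. For every polynomial $p$, the operator $p(l)$ is again Nijenhuis, and $(A_{l^j})_l=A_{l^{j+1}}$. If $(\pi,r)$ is a PN structure, then so is $(\pi_q,p(r))$ for all polynomials $p$ and $q$. Moreover, $r^*$ is a Nijenhuis operator on $T^*M_\pi$, and
\begin{equation}\label{eq:hier}
(T^*M_\pi)_{q(r^*)}=T^*M_{\pi_q}.
\end{equation}
The compatibility of $\pi$ and $r$ says precisely that $\mu=r^*$ satisfies \eqref{eq:IM} on $T^*M_\pi$ \cite{Cr, StX}.

A \textit{Lie-Nijenhuis bialgebroid} \cite{Dru} is a Lie bialgebroid $(A,A^*)$ together with a generalized derivation $\D=(D,l,r)$ of degree 1 on $A$, such that $[\D,\D]=0$ and such that $\D$ and its dual $\D^\top=(D^\top,l^*,r)$ satisfy the IM equations on $A$ and on $A^*$. We shall only need the following results from \cite[\S4]{Dru}.

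\begin{itemize}
\item[(LN1)] If $(A,A^*,\D)$ is a Lie-Nijenhuis bialgebroid, then $l$ is a Nijenhuis operator on $A$, and $(A^*,A,\D^\top)$ and $(A_l,A^*,\D)$ are Lie-Nijenhuis bialgebroids.
\item[(LN2)] Let $(\G,\Pi)$ be a source 1-connected Poisson groupoid with Lie bialgebroid $(A,A^*)$. The Lie-Nijenhuis structures $\D$ on $(A,A^*)$ correspond bijectively to the multiplicative $(1,1)$-tensors $K$ for which $(\Pi,K)$ is PN. One has $K(\ra a)=\ra{l(a)}$, and the Lie bialgebroid of $K\circ\Pi^\sharp$ is $(A,A^*_{l^*})$.
\item[(LN3)] For a PN structure $(\pi,r)$, the operator $D(Y)=\mathcal{L}_Yr$ defines a Lie-Nijenhuis structure $(D,r,r)$ on $(TM,T^*M_\pi)$.
\end{itemize}

The bialgebroid condition and the IM equations are linear in each of the two Lie algebroid structures. So, by iterating (LN1), $(A_{p(l)},A^*_{q(l^*)},\D)$ is a Lie-Nijenhuis bialgebroid for all polynomials $p$ and $q$.

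\subsection{The main result}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\G\toto M$ integrate $A$. For each $\lambda\in\R$, the operator $l+\lambda$ is Nijenhuis. Let $B\to M\times\R$ be the Lie algebroid whose anchor is tangent to the slices $M\times\{\lambda\}$ and whose restriction to such a slice is $A_{l+\lambda}$. Then
$$
\phi:B\to A\times\R=\Lie(\G\times\R),\qquad\phi(a,\lambda)=(l(a)+\lambda a,\lambda),
$$
is a Lie algebroid morphism. For each $x\in M$, the monic polynomial $\det(l_x+\lambda)$ has finitely many roots. Hence $\phi$ is generically invertible, and Corollary \ref{cor:int} gives a Lie groupoid $\cH\toto M\times\R$ integrating $B$. It has a morphism to $\G\times\R$, so $\lambda\circ\s=\lambda\circ\t$. This function is a submersion, and its zero level is a Lie groupoid over $M$ with Lie algebroid $A_l$.
\end{proof}

For $A=TM$ and $l=0$, the pencil is the Lie algebroid of Connes' tangent groupoid.

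\begin{cor}\label{cor:PN}
\begin{itemize}
\item[(a)] If $(\pi,r)$ is a PN structure and $\pi$ is integrable, then every $\pi_q$ is integrable.
\item[(b)] A Poisson structure which is compatible with a nondegenerate one is integrable.
\item[(c)] If $(A,A^*,\D)$ is a Lie-Nijenhuis bialgebroid and $A$ is integrable, then every $(A_{p(l)},A^*_{q(l^*)},\D)$ comes from a PN groupoid. This applies to $(TM_{p(r)},T^*M_{\pi_q})$ for every PN manifold.
\end{itemize}
\end{cor}

\begin{proof}
Part (a) follows from Theorem \ref{thm:A} and \eqref{eq:hier}. If $\pi'$ is compatible with a nondegenerate $\pi$, then $r=\pi'^\sharp\circ(\pi^\sharp)^{-1}$ makes $(\pi,r)$ a PN structure \cite{MaMo, KM}. As $T^*M_\pi\cong TM$ is integrable, (b) follows from (a). For (c), the source 1-connected integration of $A_{p(l)}$ is a Poisson groupoid by \cite{MX}, and (LN2) applies.
\end{proof}

In particular, the integrability hypotheses of \cite{PSV} and \cite{Bo} are always satisfied.

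\begin{rem}
In (b) it suffices that the pencil spanned by the two Poisson structures contains a nondegenerate bivector at each point of a dense set. Indeed, for any basis $\pi',\pi''$ of the pencil, the anchors of $\pi'+\lambda\pi''$ then form a generically invertible morphism into $TM\times\R$. Also, a holomorphic Lie algebroid is integrable as soon as its underlying real Lie algebroid is \cite{LSX}. So Theorem \ref{thm:A} holds for holomorphic Nijenhuis operators on holomorphic Lie algebroids as well.
\end{rem}

\subsection{Examples}

\begin{exam}
In Theorem \ref{thm:A} it is not enough that $[\cdot,\cdot]_l$ satisfies the Jacobi identity. Let $M=S^2\times S^2$, and let $\omega=(\omega_1,\omega_2)$ consist of the unit area forms of the two factors. The Lie algebroid $A=TM\oplus\R^2$ with bracket
$$
[(X,u),(Y,v)]=([X,Y],\,\mathcal{L}_Xv-\mathcal{L}_Yu+\omega(X,Y))
$$
has monodromy $\mathbb{Z}^2$, so it is integrable \cite{CF}. Put $E(a,b)=(a+\sqrt2\,b,0)$ and $l=\id\oplus(2-E)$. Then $A_l$ is the Lie algebroid of the same form with cocycle $E\omega$. Its monodromy is not discrete, so it is not integrable. Here $N_l=(1-E)^2\omega\neq0$.
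\end{exam}

\begin{exam}
Let $\pi$ be the Poisson structure on $S^2\times\R^2$ whose leaves are the unit spheres, and let $r=(1+x^2)^{-1}\id$, where $x$ is a coordinate on $\R^2$. Then $\pi$ is integrable, $r$ is Nijenhuis, and $r\pi$ is a Poisson structure compatible with $\pi$. But $r\pi$ is not integrable, since the area of its leaves is nonconstant near one of its critical points \cite{CF2}. So Corollary \ref{cor:PN}(a) needs the full PN compatibility. By Corollary \ref{cor:PN}(b), no nondegenerate Poisson structure is compatible with $r\pi$, although such structures exist near every point.
\end{exam}

\begin{exam}\label{ex:reeb}
Let $F$ be the Reeb foliation of $M=S^3$, and let $r$ be the projection onto $F$ along a transverse line field. Then $r$ is Nijenhuis and $F$ is a subalgebroid of $TM_r$. Any integration $\G$ of $TM_r$ therefore receives a morphism $j$ from the monodromy groupoid of $F$. Let $\gamma$ be a meridian of one Reeb component, lying on the compact leaf. Its class is a limit of units, so $j[\gamma]$ would be a unit if $\G$ were Hausdorff. Since arrows of $\G$ close to a unit join points of the same plaque, $\gamma$ would have trivial holonomy. This is false, as $\gamma$ is a longitude of the other component. So $TM_r$ has no Hausdorff integration.
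\end{exam}

\section{Double groupoids}

\subsection{Preliminaries}
A \textit{double Lie groupoid} $\cT$ consists of two \textit{vertical} Lie groupoids $\cT_1\toto X_1$ and $\cT_0\toto X_0$ and two \textit{horizontal} ones $\cT_1\toto\cT_0$ and $X_1\toto X_0$, such that the horizontal structure maps are morphisms of the vertical groupoids. We keep our notation for the vertical structures. For the horizontal ones we write $\sigma$ and $\tau$ for source and target, $h\bullet k$ for the product and $\bar h$ for the inverse. The double source map $(\s,\sigma):\cT_1\to X_1\times_{X_0}\cT_0$ is required to be a submersion. The groupoids $X_1\toto X_0$ and $\cT_0\toto X_0$ are the \textit{sides} of $\cT$.

Differentiating the vertical structures gives an \textit{LA-groupoid} \cite{Ma1}. This is a VB-groupoid $B_1\toto B_0$ over $X_1\toto X_0$, in which $B_1$ and $B_0$ are Lie algebroids and the structure maps are Lie algebroid morphisms. We denote by $B_n\to X_n$ the Lie algebroid of composable $n$-tuples. The maps $\sigma,\tau:B_1\to B_0$ are fiberwise surjective. Hence so are the maps $B_n\to B_{n-1}$ which multiply two adjacent entries.

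A closed IM 2-form $\mu$ on $B_1$ is \textit{multiplicative} if it is a morphism into the cotangent groupoid $T^*X_1$. This means that
\begin{equation}\label{eq:mult}
\langle\mu(b\bullet b'),v\bullet v'\rangle=\langle\mu(b),v\rangle+\langle\mu(b'),v'\rangle
\end{equation}
for $(b,b')\in B_2$ and $(v,v')\in TX_2$ over the same point. It implies $\langle\mu(\bar b),\bar v\rangle=-\langle\mu(b),v\rangle$.

\subsection{The construction}

\begin{thm}\label{thm:double}
Let $\cT$ be a double Lie groupoid and let $B_1\toto B_0$ be an LA-groupoid over its side $X_1\toto X_0$. Let $\phi_i:B_i\to\Lie(\cT_i)$, $i=0,1$, be generically invertible and form a morphism of LA-groupoids. Let $\mu$ be an $m$-tuple of multiplicative closed IM 2-forms on $B_1$.

Then there is a double Lie groupoid $\cS$ with LA-groupoid $B_1\toto B_0$, with a morphism $\Phi:\cS\to\cT$ integrating $\phi$, and with a closed 2-form $\Omega$ which is multiplicative for both structures and integrates $\mu$.
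\end{thm}

Let $(\cH_1,\Phi,\Omega)$ be the groupoid of Proposition \ref{prop:H} for the data $(\cT_1,\phi_1,\mu)$. Let $(\cH_0,\Phi)$ be the one for $(\cT_0,\phi_0)$, with no forms. We shall find $\cS$ as an open subset of $\cH_1$. Until the last step, ``subgroupoid'' and ``morphism of groupoids'' refer to the vertical structures.

\subsubsection{The partial multiplication}
Apply Proposition \ref{prop:lift} to $\sigma\circ\Phi$ and $\tau\circ\Phi:\cH_1\to\cT_0$, with $\psi=\sigma$ and $\psi=\tau$. Intersecting the two resulting domains, we get an open subgroupoid $\cH'\subset\cH_1$ containing $X_1$ and submersive morphisms
$$
\sigma,\tau:\cH'\to\cH_0
$$
which lift the maps of the same name in $\cT$.

Next apply it to $(\overline\Phi,-\Omega)$ on $\cH_1$, with $\psi(b)=\bar b$. Here $\chi$ is a diffeomorphism, so part (b) applies. We obtain a morphism $h\mapsto\bar h$ of $\cH_1$ which pulls $(\Phi,\Omega)$ back to $(\overline\Phi,-\Omega)$. By (U) and Lemma \ref{lem:basic}(a), it is an involution which preserves $\cH'$ and exchanges $\sigma$ and $\tau$.

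Now let
$$
P_n=\{(h_1,\dots,h_n)\in(\cH')^n:\sigma(h_i)=\tau(h_{i+1})\}.
$$
The derivatives of $\sigma$ and $\tau$ map $\ker T\s$ onto $\ker T\s$. It follows that $P_n$ is a large Lie groupoid over $X_n$ with Lie algebroid $B_n$. It carries the pair
$$
F_n=\Phi(h_1)\bullet\dots\bullet\Phi(h_n),\qquad\Omega_n=\pr_1^*\Omega+\dots+\pr_n^*\Omega.
$$
By the interchange law in $\cT$ and by \eqref{eq:mult}, this pair satisfies the hypotheses of Proposition \ref{prop:lift}, where $\psi:B_n\to B_1$ is the product. We call $(h,k)$ \textit{composable} if it belongs to the open subgroupoid $P_2^\circ$. We denote the resulting submersive morphism by
$$
P_2^\circ\to\cH_1,\qquad(h,k)\mapsto h\bullet k.
$$
It pulls $(\Phi,\Omega)$ back to $(F_2,\Omega_2)$, and its derivative is the multiplication of $B_1$.

\begin{lem}\label{lem:st}
If $(h,k)$ is composable, then $h\bullet k\in\cH'$, $\sigma(h\bullet k)=\sigma(k)$ and $\tau(h\bullet k)=\tau(h)$. Moreover, $(\bar k,\bar h)$ is composable and $\bar k\bullet\bar h=\overline{h\bullet k}$.
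\end{lem}

\begin{proof}
On $P_2^\circ$ we have $\sigma(\Phi(h\bullet k))=\sigma(\Phi(k))$. Since $\pr_2$ is a submersion, the right-hand side is a bisubmersion for $(\cT_0,\phi_0)$. The same holds with $\tau$ and $h$. As $\bullet$ is a submersion, the first assertions follow from Lemma \ref{lem:basic}(a) and (U). The diffeomorphism $(h,k)\mapsto(\bar k,\bar h)$ of $P_2$ pulls $(F_2,\Omega_2)$ back to $(\overline{F_2},-\Omega_2)$. On $P_2^\circ$, this is the pull-back of $(\Phi,\Omega)$ by the submersion $(h,k)\mapsto\overline{h\bullet k}$. This gives the last assertion in the same way.
\end{proof}

The key point is that composability propagates.

\begin{lem}\label{lem:assoc}
If $(h_1,h_2)$ and $(h_2,h_3)$ are composable, then so are $(h_1\bullet h_2,h_3)$ and $(h_1,h_2\bullet h_3)$, and $(h_1\bullet h_2)\bullet h_3=h_1\bullet(h_2\bullet h_3)$.
\end{lem}

\begin{proof}
The triples in question form an open subgroupoid $Z\subset P_3$ containing $X_3$. By Lemma \ref{lem:st}, there are morphisms $u',u'':Z\to P_2$ given by
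$$
u'(h_1,h_2,h_3)=(h_1\bullet h_2,h_3),\qquad u''(h_1,h_2,h_3)=(h_1,h_2\bullet h_3).
$$
They cover submersions $\chi',\chi'':X_3\to X_2$ and are fiberwise surjective on Lie algebroids, so they are submersions. Both pull $(F_2,\Omega_2)$ back to $(F_3,\Omega_3)$. By Lemma \ref{lem:basic}(a) and (U), it suffices to show that $(F_3,\Omega_3)$ is a bisubmersion on all of $Z$.

We use Proposition \ref{prop:lift}(b), where $\chi:X_3\to X_1$ is the triple product. A fiber of $\chi$ is parametrized by $(g_2\bullet g_3,\,g_3)$, which ranges over the square of a $\sigma$-fiber. The fibers of $\chi'$ and $\chi''$ inside it are obtained by fixing one of the two entries. Hence $\ker T\chi=\ker T\chi'\oplus\ker T\chi''$, and on $Z$ we have
$$
\ker T(\chi\circ\s)=\ker T(\chi'\circ\s)+\ker T(\chi''\circ\s).
$$
Let $v$ be a local section of the first summand. Since $\s\circ u'=\chi'\circ\s$, the vectors $Tu'(v)$ are tangent to the source fibers of $P_2$. So $Tu'(v)=\ra e$, where $e$ is a smooth local section of the pull-back of $B_2$. The equations \eqref{eq:lift} for $(F_2,\Omega_2)$ hold on all of $P_2$, not only on $P_2^\circ$. Pulling them back by $u'$ shows that $v$ is admissible. The second summand is treated in the same way, using $u''$.
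\end{proof}

\subsubsection{The second groupoid structure}
Define
$$
\cS_1=\{h\in\cH':(h,\bar h)\text{ and }(\bar h,h)\text{ are composable}\}.
$$
The maps $h\mapsto(h,\bar h)$ and $h\mapsto(\bar h,h)$ are morphisms $\cH'\to P_2$. So $\cS_1$ is an open subgroupoid containing $X_1$, and it is stable under $h\mapsto\bar h$.

\begin{lem}\label{lem:gpd}
The operations $\bullet$ and $h\mapsto\bar h$ make $\cS_1$ a large Lie groupoid. Its manifold of units $\cS_0$ is a vertical Lie subgroupoid over $X_0$, and $\sigma:\cS_0\to\cH_0$ is a local diffeomorphism.
\end{lem}

\begin{proof}
Let $h,k\in\cS_1$ be composable. Since $(k,\bar k)$ is composable, Lemma \ref{lem:assoc} shows that $(h\bullet k,\bar k)$ is too. Since $(\bar k,\bar h)$ is composable, so is $(h\bullet k,\bar k\bullet\bar h)=(h\bullet k,\overline{h\bullet k})$. Applying this also to $(\bar k,\bar h)$, we find that $h\bullet k\in\cS_1$. On the open set of composable pairs in $\cS_1$, principle (U) gives
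$$
(h\bullet k)\bullet\bar k=h,\qquad\bar h\bullet(h\bullet k)=k,
$$
because the projections are submersions. Together with Lemma \ref{lem:assoc}, these are the axioms of a groupoid in the form of \cite[Def.~I.1.1]{Ren}. Its source map is $\epsilon(h)=\bar h\bullet h$, its set of units $\cS_0$ is the fixed set of $\epsilon$, and $(h,k)$ is composable if and only if $\epsilon(h)=\epsilon(\bar k)$.

We turn to smoothness. If $h'$ is close to $h$ and $\sigma(h')=\sigma(h)$, then $(h',\bar h)\in P_2$ is close to $(h,\bar h)$. It is therefore composable, and $\epsilon(h')=\epsilon(h)$. So $\epsilon$ is locally constant along the fibers of the submersion $\sigma$. Since $\sigma\circ\epsilon=\sigma$, locally $\epsilon=j\circ\sigma$ for a smooth local section $j$ of $\sigma$. Near a point of $\cS_0$, the fixed set of $\epsilon$ is the image of $j$. Hence $\cS_0$ is an embedded submanifold, $\sigma|_{\cS_0}$ is a local diffeomorphism, and $\epsilon:\cS_1\to\cS_0$ is a submersion. The manifold $\cS_1\times_{\cS_0}\cS_1$ is an open subset of $P_2^\circ$, so the multiplication is smooth.

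Finally, $\epsilon$ is a vertical morphism covering $g\mapsto1_{\sigma(g)}$. So its fixed set $\cS_0$ is a vertical subgroupoid over $X_0$. It is a Lie groupoid because it is \'etale over $\cH_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:double}]
The horizontal structure maps of $\cS_1\toto\cS_0$ are vertical morphisms. Their derivatives are the structure maps of $B_1\toto B_0$, where $\Lie(\cS_0)$ is identified with $B_0$ by $\sigma$. The double source map is a submersion because $\sigma:B_1\to B_0$ is fiberwise surjective. By construction, $\Phi$ preserves both products and $\Omega$ is multiplicative for both.

It remains to achieve second countability. Take a second countable open neighborhood of $X_1$ in $\cS_1$ and close it under the two products and the two inversions. These operations are open maps, so the result is a countable union of second countable open sets. It is the required double Lie groupoid $\cS$.
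\end{proof}

\section{Integration of Lie-Nijenhuis bialgebroids}\label{sec:LN}

\subsection{Symplectic-Nijenhuis double groupoids}
A \textit{symplectic double groupoid} is a double Lie groupoid $\cS$ with a symplectic form $\omega$ which is multiplicative for both structures. We use the following results of Mackenzie \cite{Ma2}, in which the surjectivity of the double source map plays no role (see also \cite[\S2]{AGJ}).

Each side $\G$ has a unique Poisson structure $\Pi$ for which the target map $\cS\to\G$ is Poisson, and $(\G,\Pi)$ is a Poisson groupoid. The IM form of $\omega$ identifies the LA-groupoid of $\cS$ over $\G$ with the cotangent LA-groupoid $T^*\G_\Pi\toto A^*$. The Lie bialgebroids of the two sides are dual to each other, up to a sign which can be absorbed by replacing $\omega$ with $-\omega$.

We say that $\cS$ \textit{integrates} $(A,A^*)$ if this is the Lie bialgebroid of one of its sides. Thus $(A,A^*)$ integrates to a symplectic double groupoid if and only if $(A^*,A)$ does. In this case $A$ and $A^*$ are both integrable.

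\begin{dfn}
A \textit{symplectic-Nijenhuis double groupoid} is a symplectic double groupoid $(\cS,\omega)$ together with a $(1,1)$-tensor $\KK$ which is multiplicative for both structures and such that $(\omega^{-1},\KK)$ is PN. It \textit{integrates} $(A,A^*,\D)$ if one of its sides, with the induced Poisson structure and the restriction of $\KK$, is a PN groupoid with this Lie-Nijenhuis bialgebroid.
\end{dfn}

In the next proof we encode $\KK$ by a second closed form, following \cite{Cr, StX}.

\begin{prop}\label{prop:SN}
Let $(\G,\Pi,K)$ be a PN groupoid, and suppose that $T^*\G_\Pi$ is the LA-groupoid of a double Lie groupoid. Then $(\G,\Pi,K)$ is a side of a symplectic-Nijenhuis double groupoid.
\end{prop}

\begin{proof}
The maps $\id$ and $K^*$ are closed IM 2-forms on $T^*\G_\Pi$ by \S\ref{sec:prelim}. They satisfy \eqref{eq:mult} because $K$ is multiplicative. Apply Theorem \ref{thm:double} with $\phi=\id$ and $\mu=(\id,K^*)$. We obtain a double Lie groupoid $\cS$ with closed 2-forms $\omega$ and $\omega'$, multiplicative for both structures, such that
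$$
i_{\ra\alpha}\,\omega=\t^*\alpha,\qquad i_{\ra\alpha}\,\omega'=\t^*(K^*\alpha),\qquad\alpha\in T^*\G.
$$
If $i_v\omega=0$, the first equation gives $T\t(v)=0$. So $v$ is the image of some $\ra\alpha$ under the vertical inversion, and $0=i_v\omega=-\s^*\alpha$. Hence $v=0$, and $\omega$ is symplectic. The same equation shows that $\t$ is a Poisson map onto $(\G,\Pi)$.

Define $\KK$ by $\omega'=\omega(\KK\cdot,\cdot)$. It is multiplicative for both structures, since $\omega$ and $\omega'$ define groupoid morphisms $T\cS\to T^*\cS$. We have
$$
\langle\alpha,T\t(\KK v)\rangle=\omega(\ra\alpha,\KK v)=\omega'(\ra\alpha,v)=\langle\alpha,K(T\t(v))\rangle.
$$
So $\KK$ is $\t$-related to $K$, and it restricts to $K$ on the side $\G$.

Let $\gamma$ be the differential of the 2-form $\omega(\KK^2\cdot,\cdot)$. It is a closed 3-form, multiplicative for both structures. Because $\omega$ and $\omega'$ are closed, a classical identity (see \cite[\S2]{Cr}) gives
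$$
\gamma(u,v,w)=-\omega(N_\KK(u,v),w).
$$
As $N_\KK$ is $\t$-related to $N_K=0$, we get $i_{\ra\alpha}\gamma=0$ for all $\alpha$. Thus $\gamma$ is locally a pull-back by $\s$. It also pulls back to zero on $\G$, so it vanishes on a neighborhood of $\G$. By multiplicativity, the interior of the zero set of $\gamma$ is closed under both products and both inversions. We replace $\cS$ by this open double subgroupoid. Then $N_\KK=0$ and $d\omega'=0$, which means that $(\omega^{-1},\KK)$ is PN \cite{MaMo, StX}.
\end{proof}

\subsection{The hierarchy}

\begin{prop}\label{prop:step}
Let $(A,A^*,\D)$ be a Lie-Nijenhuis bialgebroid such that $(A,A^*)$ integrates to a symplectic double groupoid. Then $(A,A^*_{q(l^*)},\D)$ integrates to a symplectic-Nijenhuis double groupoid for every polynomial $q$.
\end{prop}

\begin{proof}
Let $\cS$ be a symplectic double groupoid with a side $\G'$ whose Lie bialgebroid is $(A,A^*)$. We first make this side source 1-connected. Let $\G$ be the source 1-connected integration of $A$, let $c:\G\to\G'$ be the canonical \'etale morphism, and let $\Pi$ be the pulled-back Poisson structure. Put
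$$
\cT_1=\{(g,z,g')\in\G\times\cS\times\G:c(g)=\t(z),\ c(g')=\s(z)\}.
$$
Give it the vertical structure of the pull-back groupoid over $\G$, and the componentwise horizontal structure over the other side of $\cS$. The projection to $\cS$ is a local diffeomorphism. So $\cT$ is a double Lie groupoid, and its LA-groupoid is $T^*\G_\Pi$.

By (LN2), $\D$ integrates to a multiplicative $K$ such that $(\Pi,K)$ is PN. For $\lambda\in\R$, define $\Pi_\lambda$ by
$$
\Pi_\lambda^\sharp=(q(K)+\lambda)\circ\Pi^\sharp.
$$
These are multiplicative Poisson structures. Their cotangent LA-groupoids assemble into an LA-groupoid $B_1\toto B_0$ over $\G\times\R\toto M\times\R$. By \eqref{eq:hier}, the map
$$
q(K)^*+\lambda:T^*\G_{\Pi_\lambda}\to T^*\G_\Pi
$$
is a Lie algebroid morphism. It is also a morphism of VB-groupoids, because $K$ is multiplicative, and on the units $A^*$ it restricts to $q(l^*)+\lambda$. These maps form a morphism $\phi$ from $B_1\toto B_0$ to the LA-groupoid of $\cT\times\R$. As in the proof of Theorem \ref{thm:A}, both $\phi_1$ and $\phi_0$ are generically invertible.

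Theorem \ref{thm:double}, with $m=0$, now gives a double Lie groupoid which integrates $B_1\toto B_0$ and has a morphism to $\cT\times\R$. On it, $\lambda$ is a submersion which is preserved by all structure maps. Its zero level is a double Lie groupoid with LA-groupoid $T^*\G_{\Pi_0}$.

Since $(\Pi_0,K)$ is PN, Proposition \ref{prop:SN} shows that $(\G,\Pi_0,K)$ is a side of a symplectic-Nijenhuis double groupoid. Finally, $(\Pi,q(K))$ is a multiplicative PN structure and $q(K)(\ra a)=\ra{q(l)(a)}$. So, by (LN2), the Lie bialgebroid of $\Pi_0$ is $(A,A^*_{q(l^*)})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply Proposition \ref{prop:step} to $(A^*,A,\D^\top)$ and the polynomial $p$. It shows that $(A^*,A_{p(l)})$, and hence $(A_{p(l)},A^*)$, integrates to a symplectic double groupoid. Now apply the proposition to $(A_{p(l)},A^*,\D)$ and the polynomial $q$.
\end{proof}

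\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that $\pi$ is integrable, and let $\Sigma$ be a symplectic groupoid for it. The pair groupoid $\Sigma\times\overline\Sigma$ is a symplectic double groupoid which integrates $(TM,T^*M_\pi)$. So (i) implies (iv), by (LN3), Theorem \ref{thm:B} and \eqref{eq:hier}. Clearly (iv) implies (iii). The sides of the double groupoids integrate the two Lie algebroids, so (iv) implies (ii) and (iii) implies (i). Taking $q=1$ shows that (ii) implies (i). If $\pi$ is nondegenerate, then (i) holds with $\Sigma=M\times\overline M$.
\end{proof}

\end{document}
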